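\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{A Simpler Optimal Algorithm for Half-plane Hitting Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ points and $n$ half-planes in the plane, we study the problem of choosing as few of the points as possible so that every half-plane contains a chosen point. Liu and Wang (SOSA 2025) solved it in optimal $O(n\log n)$ time, using ray shooting in simple polygons and fractional cascading. We give a simpler, self-contained proof of their theorem. After sorting, our algorithm consists of a two-pointer scan, a four-line recursion, and a greedy search. Its only geometric subroutine builds the envelope of slope-sorted lines on a stack.
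\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points and $H$ a set of $n$ closed half-planes in the plane. A point {\em hits} the half-planes that contain it and {\em misses} the others. The {\em half-plane hitting set problem} asks for a smallest {\em hitting set}, that is, a smallest subset of $P$ that has a point in every half-plane of $H$.

An algorithm of Har-Peled and Lee~\cite{HL12} solves the problem in $O(n^6)$ time. Liu and Wang~\cite{LW23} lowered this to $O(n^4\log n)$ through a reduction to the {\em lower-only} case, where every half-plane lies below its bounding line. For that case, Wang and Xue~\cite{WX24} obtained an $O(n\log n)$ time algorithm and a matching lower bound for algebraic decision trees. Liu and Wang~\cite{LW25} then achieved $O(n\log n)$ time in general, and theirs is the simplest proof of this bound that we know of. It uses four tools: a containment lemma of~\cite{WX24} about an envelope in the dual plane, ray shooting in a simple polygon~\cite{HS95}, fractional cascading~\cite{CG86}, and a variant of a circle-cover algorithm~\cite{LL84}.

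In this paper, we prove the same theorem without invoking any of the four. The algorithm is deterministic, runs on the real RAM, and needs no general position assumption. Every step other than sorting is proved below.

\paragraph{Related work.}
The lower-only case has a second $O(n\log n)$ time solution, which begins by pruning unnecessary points~\cite{LW24}. It exploits a forbidden incidence pattern (our Lemma~\ref{lem:exchange}). Keszegh and P\'alv\"olgyi~\cite{KP19} showed that the absence of this pattern, for suitable orderings, characterizes the so-called ABA-free hypergraphs. For weighted points, the hitting set problem can be solved in $O(n^{5/2}\log^2 n)$ time~\cite{LW25w}. The companion problem of covering $P$ by fewest half-planes of $H$ can be solved in $O(n^{4/3}\log^{O(1)}n)$ time~\cite{WX24}.

\paragraph{Our approach.}
We order the half-planes cyclically by their normals, and call a block of consecutive half-planes a {\em run} if a single point of $P$ hits all of them. An optimal solution cuts the cycle into runs, so it is enough to know the longest run starting at each position. This reduction is that of Liu and Wang~\cite{LW25}. Also from~\cite{WX24,LW25} is the idea that only a constant number of runs per point matter. The simplification lies in how we select these runs and how we compute them.

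To select them, we go through the points from left to right while holding a pointer into the list of lower half-planes. Each point pushes the pointer forward for as long as it hits the half-plane pointed to. Our main observation is that whenever a longest run starts and is stopped within this list, some point that hits the entire run leaves the pointer exactly at its end. The upper half-planes are symmetric. Every other longest run reaches one of the two places where the two lists meet (these runs correspond to the left and right arcs of~\cite{LW25}). We thus obtain four {\em seed} positions per point, using only tests of whether a point lies in a half-plane.

To compute the runs, we grow all seeds at once by one recursion. It is a batched form of the search in a tree of envelopes in~\cite[Lemma~3]{LW25}, extended to arbitrary starting positions. Handing presorted queries down the recursion, a standard device, makes fractional cascading unnecessary. Since the recursion treats all seeds alike, it takes the place of ray shooting as well.

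\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:reduce} reduces the problem to computing longest runs, and Section~\ref{sec:algo} computes them.

\section{Preliminaries}
\label{sec:pre}

We may assume that no bounding line is vertical. Otherwise we apply the shear $(x,y)\mapsto(x-y/M,\,y)$, where $M>0$ exceeds the absolute value of every finite slope; this preserves incidences. Each half-plane is now {\em lower} or {\em upper}, according to the side of its bounding line on which it lies.

Sort $P$ by $x$-coordinate, and write $p\prec q$ if $p$ comes before $q$. Let $h_1,\ldots,h_t$ be the lower half-planes and $h_{t+1},\ldots,h_n$ the upper ones, each list sorted by nondecreasing slope. All ties are broken arbitrarily. A lower half-plane of slope $s$ has inward normal $(s,-1)$, and an upper one has inward normal $(-s,1)$. Hence the normals of $h_1,\ldots,h_n$ are in counterclockwise order. We extend the indices to all integers by $h_{i+n}=h_i$. For $i\le j$, let $H[i,j)$ denote the list $h_i,\ldots,h_{j-1}$. A point {\em hits $H[i,j)$} if it hits every member of the list.

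The following standard routine is the only geometric construction in the algorithm.

\begin{observation}
\label{obs:test}
Given $i<j\le i+2n$ and a list $S$ of points sorted by $x$-coordinate, we can find the points of $S$ that hit $H[i,j)$ in $O(j-i+|S|)$ time.
\end{observation}
\begin{proof}
The list $H[i,j)$ splits into $O(1)$ pieces, each sorted by slope and consisting only of lower or only of upper half-planes. By symmetry, consider a piece of lower half-planes, and keep only the lowest among parallel ones. A point hits the piece if and only if it is on or below the lower envelope of the bounding lines. If the lines are inserted by increasing slope, each new line replaces a leftmost portion of the envelope. The envelope can therefore be built on a stack in linear time, as in Graham's scan~\cite{Gr72}. One simultaneous pass over the envelope and $S$ then tests all the points.
\end{proof}

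Using Observation~\ref{obs:test}, we first check whether a single point of $P$ hits $H[1,n+1)$, and return such a point if there is one. From now on, every point of $P$ misses some half-plane. We also assume that every half-plane is hit by some point of $P$, as there is no solution otherwise. Section~\ref{sec:correct} shows that the algorithm tests this condition at no extra cost.

\section{Reducing to computing longest runs}
\label{sec:reduce}

In this section, we define the longest runs and show that they yield a smallest hitting set in linear time.

\subsection{Defining the longest runs}

We call $H[i,j)$ a {\em run} if some point of $P$ hits it, and we call any such point a {\em witness} of the run. Let $f(i)$ be the largest $j$ for which $H[i,j)$ is a run. By our two assumptions, $i<f(i)<i+n$. Clearly $f(i+n)=f(i)+n$. Also, $f$ is nondecreasing, because a run remains a run when its first member is dropped.

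Let $g(i)$ be the smallest $r$ with $f^r(i)\ge i+n$, where $f^r$ is the $r$-th iterate of $f$. The first $g(i)$ of the runs $H[i,f(i)),\ H[f(i),f^2(i)),\ \ldots$ together contain all of $H$. Taking one witness of each gives a hitting set of size at most $g(i)$, which we call the {\em greedy solution from $i$}.

\subsection{Correctness of the reduction}

The convex hull argument in the next proof is the one used in~\cite[Lemma~1]{LW25}.

\begin{lemma}
\label{lem:greedy}
For every integer $s$, there is an $i$ with $s<i\le f(s)$ such that the greedy solution from $i$ is a smallest hitting set. Moreover, $g(i)$ equals its size.
\end{lemma}
\begin{proof}
Let $Q$ be a smallest hitting set. Partition the circle of directions into arcs, one for each vertex of the convex hull of $Q$, so that the vertex is an extreme point of $Q$ in every direction of its arc. (If the hull is a segment, the arcs are two half-circles.) Each half-plane contains a point of $Q$, and so it contains every point of $Q$ that is extreme in the direction of its normal. Thus each vertex hits all half-planes whose normals lie in its arc, and these half-planes are cyclically consecutive.

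This cuts the cycle into $r\le|Q|$ nonempty runs. In other words, there are integers $\cdots<i_{-1}<i_0<i_1<\cdots$ with $i_{j+r}=i_j+n$ and $i_{j+1}\le f(i_j)$ for all $j$. Number them so that $i_{-1}\le s<i_0$. Since $f$ is nondecreasing, $i_0\le f(i_{-1})\le f(s)$, and by induction $f^j(i_0)\ge i_j$ for all $j\ge0$. In particular $f^r(i_0)\ge i_0+n$, so $g(i_0)\le r\le|Q|$. The lemma follows with $i=i_0$.
\end{proof}

It remains to choose $s$ well, which we do by a folklore trick for covering a circle.

\begin{corollary}
\label{cor:greedy}
Given $f(i)$ and a witness of $H[i,f(i))$ for all $1\le i\le n$, a smallest hitting set can be found in $O(n)$ time.
\end{corollary}
\begin{proof}
Choose $s$ to minimize $w=f(s)-s$. For each of the $w$ integers $i$ with $s<i\le f(s)$, compute $g(i)$ by iterating $f$. Return the greedy solution from an $i$ with the least $g(i)$; it is optimal by Lemma~\ref{lem:greedy}. Every application of $f$ advances by at least $w$, so there are at most $w\lceil n/w\rceil<2n$ applications in total.
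\end{proof}

\section{Algorithm}
\label{sec:algo}

We now compute $f$ and the witnesses in $O(n\log n)$ time. We first define the seeds, then prove that they account for all longest runs, and finally show how to grow them.

\subsection{Defining the seeds}

Algorithm~\ref{alg:scan} assigns an index $d(q)\in[1,t+1]$ to every point $q\in P$. The pointer $k$ is never reset, so the scan takes $O(n)$ time.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Scanning the lower half-planes}
\label{alg:scan}
$k\leftarrow 1$\;
\ForEach{$q\in P$, in the order $\prec$}{
  \lWhile{$k\le t$ and $q\in h_k$}{$k\leftarrow k+1$}
  $d(q)\leftarrow k$\;
}
\end{algorithm}

Rotating the plane by $180^\circ$ turns the upper half-planes into lower ones with the same slopes, and reverses the order of $P$. Accordingly, we run the same scan on $h_{t+1},\ldots,h_n$ with the points in reverse order, and obtain indices $d'(q)\in[t+1,n+1]$.

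A {\em seed} is a pair $(q,k)$ with
\[
q\in P\qquad\text{and}\qquad k\in\{\,d(q),\ d'(q),\ t+1,\ n+1\,\}.
\]
There are at most $4n$ seeds. To {\em grow} the seed $(q,k)$ is to find the smallest $a\in[1,k]$ such that $q$ hits $H[a,k)$, and the largest $b\ge k$ such that $q$ hits $H[k,b)$. The result is a possibly empty run $H[a,b)$ with witness $q$. Note that $b<k+n$, and hence $b\le 2n$.

\subsection{Correctness}
\label{sec:correct}

The analysis of the scan rests on one well-known property of half-planes (see, e.g.,~\cite{KP19}).

\begin{lemma}
\label{lem:exchange}
Let $p\prec q$ and $1\le i<j\le t$. It cannot happen that $h_i$ contains $q$ but not $p$, while $h_j$ contains $p$ but not $q$.
\end{lemma}
\begin{proof}
Let $s_i\le s_j$ be the two slopes, and let $q-p=(u,v)$, so that $u\ge0$. The condition on $h_i$ implies $v<s_iu$, and the condition on $h_j$ implies $v>s_ju$. Together they contradict $s_iu\le s_ju$.
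\end{proof}

The next lemma is the key to the algorithm.

\begin{lemma}
\label{lem:scan}
Let $H[i,j)$ be a run with $1\le i<j\le t+1$, and let $q$ be its last witness in the order $\prec$.
\begin{enumerate}
\item We have $d(q)\ge j$.
\item If $j=f(i)\le t$, then $d(q)=j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first statement by induction on $j$. Suppose that $k=d(q)<j$. Then $k\le t$, so the while loop for $q$ stopped because $q\notin h_k$. Since $q$ hits $H[i,j)$, we have $k<i$. Some point hits $h_k$, so $H[k,k+1)$ is a run. As $k+1<j$, the induction hypothesis applies to this run and shows that the pointer eventually passes $k$. Let $p$ be the point that moves it from $k$ to $k+1$. Then $p\in h_k$, and $q\prec p$ because $q$ left the pointer at $k$.

Now $h_k$ contains $p$ but not $q$. By Lemma~\ref{lem:exchange}, every $h_l$ with $k<l\le t$ that contains $q$ also contains $p$. Hence $p$ is a witness of $H[i,j)$ that comes after $q$, a contradiction.

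For the second statement, suppose that $d(q)>j$. Let $p$ be the point that moves the pointer from $j$ to $j+1$. Then $p\in h_j$, and $p$ does not come after $q$. Since $j=f(i)$, we have $q\notin h_j$, and therefore $p\prec q$.

Now $h_j$ contains $p$ but not $q$. By Lemma~\ref{lem:exchange}, every $h_l$ with $1\le l<j$ that contains $q$ also contains $p$. Hence $p$ hits $H[i,j+1)$, contradicting $j=f(i)$.
\end{proof}

The scan also provides the test promised in Section~\ref{sec:pre}. The pointer cannot pass a half-plane that contains no point of $P$. Conversely, if every lower half-plane is hit, the pointer ends at $t+1$ by the first statement, whose proof needs no other assumption. So a hitting set exists if and only if both scans reach the ends of their lists.

\begin{corollary}
\label{cor:seeds}
For $1\le i\le n$, the value $f(i)$ is the largest $b$ among the runs $H[a,b)$ that are grown from seeds and have $a\le i$.
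\end{corollary}
\begin{proof}
Every run $H[a,b)$ with $a\le i$ satisfies $b\le f(a)\le f(i)$. It therefore suffices to exhibit a seed $(q,k)$ such that $q$ is a witness of $H[i,f(i))$ and $i\le k\le f(i)$, since growing that seed gives $a\le i$ and $b\ge f(i)$.

Suppose that $i\le t$. If $f(i)\le t$, take the last witness $q$ and $k=d(q)$, which equals $f(i)$ by Lemma~\ref{lem:scan}. Otherwise, take any witness and $k=t+1$. The case $i>t$ is symmetric: take the first witness $q$ and $k=d'(q)$ if $f(i)\le n$, and any witness and $k=n+1$ otherwise.
\end{proof}

Once the seeds are grown, we bucket the runs by $a$ and take prefix maxima of $b$. By Corollary~\ref{cor:seeds}, this gives $f(1),\ldots,f(n)$ in $O(n)$ time. The point of a seed attaining the maximum for $i$ is a witness of $H[i,f(i))$.

\subsection{Growing the seeds}

\begin{lemma}
\label{lem:grow}
All seeds can be grown in $O(n\log n)$ time.
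\end{lemma}
\begin{proof}
We describe how to find the right ends $b$. The left ends are found by the same procedure on the reversed list $h_n,\ldots,h_1$, with the seed $(q,k)$ starting at $h_{k-1}$. (If $k=1$, or if the search runs off the list, then $a=1$.)

For each seed $(q,k)$, place a {\em token} carrying $q$ at position $k$. A token is {\em blocked} at position $l$ if its point misses $h_l$. We must move each token forward to the first position at which it is blocked, for that position is $b$. To this end, list all tokens in the order $\prec$ of their points, and call Algorithm~\ref{alg:advance} on this list with $i=1$ and $j=2n+1$. The lists for the recursive calls are obtained by filtering $S$, so they stay sorted.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Advance}$(i,j,S)$, for a sorted list $S$ of tokens with positions in $[i,j)$}
\label{alg:advance}
move to $j$ every token of $S$ that is at $i$ and whose point hits $H[i,j)$\;
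\leIf{$j=i+1$}{\Return}{$m\leftarrow\lfloor(i+j)/2\rfloor$}
\textsc{Advance}$(i,\ m,\ \text{the tokens of $S$ that are now in }[i,m))$\;
\textsc{Advance}$(m,\ j,\ \text{the tokens of $S$ that are now in }[m,j))$\;
\end{algorithm}

\smallskip\noindent{\em Correctness.}
A token only passes over half-planes that its point hits, so it never goes beyond $b$. We claim that when a call returns, every token of $S$ is blocked or is at $j$. If $j=i+1$, Line~1 ensures this. Otherwise, by induction, every token of $S$ is blocked, in $[m,j)$, or at $j$ after Line~3, and Line~4 takes care of those in $[m,j)$. Since $b\le 2n$, every token is blocked when the initial call returns, and so it is at $b$.

\smallskip\noindent{\em Running time.}
By Observation~\ref{obs:test}, a call takes $O(j-i+|S|)$ time apart from its recursive calls. The recursion has $O(\log n)$ levels, and the ranges $[i,j)$ on one level are disjoint. It thus suffices to show that each token belongs to $O(1)$ lists per level.

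Consider a token that starts at $k$ and ends at $b$, and a call that receives it but whose range $[i,j)$ contains neither $k$ nor $b$. Then $k<i$ and $j\le b$, so the token's point hits $H[i,j)$. The token has already been moved, and its last move put it at the right end of the range of an earlier call. An earlier call is either an ancestor, whose right end is at least $j$, or lies to the left, with right end at most $i$. As the token is in $[i,j)$, it must be exactly at $i$. Line~1 therefore moves it to $j$, and the call does not hand it down.

So on each level, only the at most two calls whose ranges contain $k$ or $b$ can hand the token down, and it belongs to at most four lists on the next level.
\end{proof}

To summarize, we sort the input, run the two scans, grow the seeds (Lemma~\ref{lem:grow}), read off $f$ (Corollary~\ref{cor:seeds}), and return the best greedy solution (Corollary~\ref{cor:greedy}). Sorting and growing take $O(n\log n)$ time, and everything else takes $O(n)$ time. This proves the theorem of Liu and Wang~\cite{LW25}.

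\begin{theorem}
For any set $P$ of $n$ points and any set $H$ of $n$ half-planes in the plane, one can find a smallest subset of $P$ that hits every half-plane of $H$, or report that none exists, in $O(n\log n)$ time.
\end{theorem}

Lemma~\ref{lem:scan} trades one witness for another, so it does not carry over to weighted points. We leave open whether the algorithm of~\cite{LW25w} for that case can be improved along similar lines.

\end{document}
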